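\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\im}{\operatorname{Im}}

\title[Local structure of Lagrangian fibrations]{Local structure of Lagrangian fibrations along the smooth locus of the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the germs of holomorphic Lagrangian fibrations along a fiber over a smooth point of the discriminant, up to symplectic isomorphism over the base. No polarization, stability, section or K\"ahler condition is assumed. The period lattice has an explicit normal form attached to a Kodaira type, every lattice of this form occurs, and the germs with a given lattice correspond to an explicit finite set of torsion points. We also show that a germ is projective exactly when its smooth fibers have an invariant polarization, and we describe the periods by a potential function in that case.
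\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a holomorphic symplectic manifold of dimension $2n$. By a Lagrangian fibration we mean a proper flat morphism $f:M\to B$ onto an $n$-dimensional complex manifold, with connected fibers, whose smooth fibers are Lagrangian. Its discriminant $D\subset B$ is the reduced set of critical values. The fiber over a general point of $D$ was described by Matsushita \cite{Ma1,Ma2} for projective $f$, and by Hwang and Oguiso \cite{HO1,HO2} for fibers of Fujiki class. Kim \cite{Ki} has recently given a finer description, valid for a class of projective abelian fibrations over a curve, in which the symplectic form plays no role.

A further problem is to describe a whole neighborhood of the singular fiber together with its symplectic form. Hwang and Oguiso solved it at a general point of $D$ when the singular fibers are stable and the smooth fibers are principally polarized (\cite{HO3}, Theorem 1.1). They showed that the period matrix is a Hessian plus one logarithmic term and that all such period matrices occur, and they left the other cases open. Here we solve the problem without either assumption, and at every point $b$ near which $D$ is a smooth hypersurface. We call these the smooth points of $D$. We make no claim about the singular points of $D$.

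Take for $B$ a small polydisk around $b$ and put $B^*=B\setminus D$. The action-angle correspondence identifies the first homology of a smooth fiber with a group $\Gamma\cong\Z^{2n}$ of multi-valued closed holomorphic 1-forms on $B^*$, the {\em period lattice}. We write $T$ for analytic continuation once around $D$ in the positive direction. To each Kodaira type we attach an {\em exponent} $\alpha$:
$$\begin{array}{c|cccccccc}
\text{type}& I_\ell\ (\ell\geq1)& II& III& IV& I_\ell^*\ (\ell\geq 0)& IV^*& III^*& II^*\\ \hline
\alpha&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6
\end{array}$$
For the six types without an index we set $\ell=0$.

\begin{definition}\label{d.adm}
Choose a type from the table, coordinates $z_1,\ldots,z_n$ at $b$ with $D=\{z_n=0\}$, and holomorphic functions $g_1,\ldots,g_n$ such that
\begin{itemize}
\item[(A1)] $g_n|_D=0$ for the types $II,III,IV$, and $\im g_n(b)>0$ for the type $I_0^*$;
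\item[(A2)] the matrix $\big(\im\frac{\partial g_i}{\partial z_j}(b)\big)_{i,j<n}$ is invertible.
\end{itemize}
Put
$$a=z_n^\alpha,\qquad a'=z_n^{1-\alpha}g_n+\frac{\ell}{2\pi\ii}\,z_n^\alpha\log z_n,\qquad \Lambda=\bigoplus_{i<n}(\Z\,dz_i\oplus\Z\,dg_i),$$
\begin{equation}\label{e.V}
V=\begin{cases}\Z\,da\oplus\Z\,da'&\text{if }\alpha=1\text{ or }1/2,\\
\{c\,da+\bar c\,da' : c\in\Z[e^{2\pi\ii\alpha}]\}&\text{otherwise.}\end{cases}
\end{equation}
If $\alpha<1$, choose a homomorphism $\chi$ from $\Lambda$ to the group $(V_\Q/V)^T$, which has order at most $4$. If $\alpha=1$, put $\chi=0$. A lattice of the form
$$\Gamma=\{\lambda+v : \lambda\in\Lambda,\ v\in V_\Q,\ v\bmod V=\chi(\lambda)\}$$
is called {\em admissible}.
\end{definition}

Two germs of Lagrangian fibrations over $(B,b)$ are {\em isomorphic} if there is a symplectic biholomorphism over $B$ between neighborhoods of their fibers over $b$. Our main result classifies these germs.

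\begin{theorem}\label{t.1}
\begin{itemize}
\item[(1)] The period lattice of any Lagrangian fibration is admissible at every smooth point of the discriminant.
\item[(2)] Conversely, every admissible lattice is the period lattice of a germ of Lagrangian fibration with discriminant $D$.
\item[(3)] The isomorphism classes of such germs with a given admissible lattice correspond bijectively to the classes $\epsilon\bmod\Lambda$ in $\Lambda_\Q/\Lambda$ whose order $m$ satisfies
\begin{equation}\label{e.eps}
m\alpha\leq1\quad\text{and}\quad\chi(m\epsilon)\in(1+T+\cdots+T^{m-1})(V_\Q/V).
\end{equation}
The order $m$ is the multiplicity of the singular fiber, that is, the greatest common divisor of the coefficients of $f^*D$.
\end{itemize}
\end{theorem}

The second condition in (\ref{e.eps}) is automatic unless $m=1/\alpha>1$. Potential functions enter through the next result. Put $c_\alpha=\alpha$ if $\alpha=1$ or $1/2$, and $c_\alpha=-2\ii\,\alpha\,|\sin2\pi\alpha|$ otherwise.

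\begin{theorem}\label{t.2}
Let $k=\Q$ (resp. $k=\R$). For a germ as in Theorem \ref{t.1}, the following are equivalent.
\begin{itemize}
\item[(a)] The morphism $f$ is projective (resp. $M$ is K\"ahler).
\item[(b)] Some $T$-invariant form $Q:\wedge^2\Gamma\to k$ is a K\"ahler class on every smooth fiber.
\item[(c)] Keeping $z_n$, $g_n$ and $V$, one can choose the coordinates $z_1,\ldots,z_{n-1}$ and a holomorphic function $\Psi$ so that $\Gamma_k$ is spanned by $V$ and the forms $dz_i$, $d(\partial\Psi/\partial z_i)$ for $i<n$, and
$$\frac{\partial\Psi}{\partial z_n}=c_\alpha g_n,\qquad\Big(\im\frac{\partial^2\Psi}{\partial z_i\partial z_j}(b)\Big)_{i,j<n}>0.$$
\end{itemize}
\end{theorem}

The theorem of Hwang and Oguiso is the case where $\alpha=1$ and $Q$ is unimodular (Corollary \ref{c.stable}). The inequality $m\alpha\le 1$ accounts for the list of multiplicities in \cite{HO2}, and $\chi$ accounts for the finite quotients in Kim's description of unstable fibers. In the polarized setting, the local monodromy is studied in \cite{Ma2,Va}, semistable fibers with non-principal polarizations in \cite{Sa}, and local prepotentials for the Kodaira types in the physics literature \cite{Ce}.

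The proof finds an abelian covering of $M$ on which $n-1$ Hamiltonian flows act freely and properly. The quotient is a family of elliptic surfaces, to which Kodaira's theory applies. At a general point of $D$ we obtain this covering from the $\C^{n-1}$-action of \cite{HO1} and a perturbation of periods in the manner of Tischler \cite{Ti}. The continuous map to a torus in \cite{HO3}, Proposition 2.3, is a forerunner of this step. An argument with orbits and invariant measures then reaches all smooth points of $D$. For the converse we replace the toroidal construction of \cite{HO3} by one using the Weierstrass $\zeta$-function, which treats all types at once. The invariant $\epsilon$ is an analogue of the datum of Kodaira's logarithmic transformation.

\section{Families of elliptic surfaces}

Throughout, $B=U\times\Delta$ is a polydisk centered at $b$, with coordinates $(u,t)=(u_1,\ldots,u_{n-1},t)$ and $D=\{t=0\}$. We shrink $B$ whenever convenient. An asterisk denotes the part of a space over $t\neq0$. In this section we also allow the smooth type $I_0$, with $\alpha=1$ and $\ell=0$. We use Kodaira's theory in the following form (\cite{Kd}; \cite{BHPV}, III.8 and V.7--12).

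\begin{proposition}\label{p.kodaira}
Let $S\to\Delta$ be an elliptic surface, smooth over $\Delta^*$, with a nowhere vanishing holomorphic 2-form $\sigma$. Then $S$ is relatively minimal. Its central fiber has a reduced component, and its type is determined by the monodromy. The period lattice of $\sigma/dt$ is
\begin{equation}\label{e.kod}
\begin{cases}t^{\alpha-1}h_1\cdot\big(\Z+\Z\,(h_2+\frac{\ell}{2\pi\ii}\log t)\big)&\text{if }\alpha=1\text{ or }1/2,\\
\{c\,t^{\alpha-1}h_1+\bar c\,t^{-\alpha}h_2: c\in\Z[e^{2\pi\ii\alpha}]\}&\text{otherwise.}\end{cases}
\end{equation}
Here $h_1,h_2$ are holomorphic and $h_1(0)\neq0$. Moreover $h_2(0)=0$ for $II,III,IV$, and $\im h_2(0)>0$ for $I_0,I_0^*$. Each component of the smooth locus of a singular fiber is an orbit of the Hamiltonian flow of $t$, with stabilizer $\Z h_1(0)$ for type $I_\ell$ and trivial stabilizer otherwise.

Every holomorphic family of lattices in $\C$ over $\Delta^*$ is the product of such a period lattice and a nowhere vanishing holomorphic function on $\Delta^*$.
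\end{proposition}

The shortest vector of (\ref{e.kod}) has length $\asymp|t|^{\alpha-1}$. We write a 1-form as $\gamma=\sum\gamma_i\,du_i+\gamma_t\,dt$.

\begin{definition}\label{d.ell}
An {\em elliptic lattice} of exponent $\alpha\in(0,1]$ is a $T$-invariant group $V\cong\Z^2$ of multi-valued closed holomorphic 1-forms on $B^*$ such that $\{\gamma_t:\gamma\in V\}$ is everywhere a lattice in $\C$, whose shortest vector has length $\asymp|t|^{\alpha-1}$ for each fixed $u$. Its {\em type} is the Kodaira type of $T|_V$.
\end{definition}

Under a base change $t=t'^m$, the order $|t|^{\alpha-1}$ becomes $|t'|^{m\alpha-1}$. This is the source of the inequality $m\alpha\leq1$.

\begin{lemma}\label{l.normal}
The exponent of an elliptic lattice $V$ is the exponent of its type, and $\{\gamma_t\}$ has the form (\ref{e.kod}) with $h_1,h_2\in\sO(B)$. The coefficients $\gamma_i$ are bounded on sectors in $t$. If the type is not $I_0$, then $V$ has the form (\ref{e.V}) for a defining function $z_n$ of $D$ and some $g_n$ satisfying {\rm (A1)}. Conversely, every such group (\ref{e.V}) is an elliptic lattice.
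\end{lemma}

\begin{proof}
For fixed $u$, the lattice $\{\gamma_t\}$ is a function $h_0$ times a lattice (\ref{e.kod}) of some exponent $\alpha_0$. Then $|h_0|\asymp|t|^{\alpha-\alpha_0}$ with $|\alpha-\alpha_0|<1$. So $h_0$ is a unit and $\alpha=\alpha_0$. Any oriented basis in which $T$ has its standard matrix gives a presentation (\ref{e.kod}), so one basis serves for all $u$. Then $h_1,h_2$ are holomorphic on $B^*$, and their Laurent series in $t$ have no negative terms.

The closed form $\gamma-d\int_0^t\gamma_t\,dt$ has no $dt$-term, so it is pulled back from $U$. This gives the boundedness. This form is also unchanged when $\gamma$ is replaced by $T\gamma$, so it vanishes for $\gamma\in V\cap(T-1)V_\Q$. The latter group is $V$ if $\alpha<1$, and it is spanned by the first basis vector for type $I_\ell$, $\ell\geq1$. Define $z_n$ by
$$z_n^\alpha=\int_0^tt^{\alpha-1}h_1\,dt.$$
Integration of the remaining term of (\ref{e.kod}) gives $a'$. For type $I_\ell$, the extra function of $u$ is absorbed in $g_n$. The converse follows by differentiation.
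\end{proof}

\begin{definition}
A {\em Kodaira family} is a proper morphism $\pi:S\to B$ from a manifold, smooth over $B^*$ and with connected fibers, such that $S\to U$ is a submersion and each $S_u\to\Delta$ is an elliptic surface with trivial canonical bundle.
\end{definition}

\begin{lemma}\label{l.family}
\begin{itemize}
\item[(1)] In a Kodaira family, $\pi^*dt$ vanishes at each critical point of $\pi$.
\item[(2)] A bimeromorphic map $S_1\dashrightarrow S_2$ of Kodaira families over $B$ which is biholomorphic over $B^*$ is biholomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
All the fibers $F_u=\pi^{-1}(u,0)$ have the same type. Restrict the family to a small disk through $u_0\in U$. After a finite base change, the divisor of $t$ is $\sum m_jC_j$, where the $C_j$ cut out the components of $F_u$ for $u\neq u_0$. Then $F_{u_0}=\sum m_jC_j|_{S_{u_0}}$, and each restriction is effective and nonzero. The sum of the multiplicities and the number of components do not depend on $u$, so these restrictions are distinct prime divisors. Thus every component of $F_{u_0}$ deforms, with its multiplicity, along every disk.

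(1) Apply Sard's theorem to the projection to $U$ of the manifold $\{t=0,\ \pi^*dt\neq0\}$. This proves the assertion for almost all $u$. Choose a line through $u_0$ on which almost all points have this property. A critical point of $t|_{S_{u_0}}$ is isolated or lies on a multiple component. In both cases it persists along the line, and (1) follows by continuity.

(2) The graph is irreducible of dimension $n+1$. Hence its fiber over $(u,0)$ has dimension one for $u$ outside a proper analytic subset $U_1$. For such $u$ it restricts to the graph of a bimeromorphic map of relatively minimal elliptic surfaces, which is an isomorphism. So the map is biholomorphic away from the preimages of $U_1\times\{0\}$, which have codimension at least two.

Near a given fiber, take a relatively ample divisor $H_2$ on $S_2$, for instance a sum of local hypersurfaces transverse to the components. Its strict transform $H_1$ is positive on the components of the fibers for $u\notin U_1$. By the first paragraph it is positive on all components, hence relatively ample. By Hartogs' theorem $H_1$ and $H_2$ have the same relative section algebra, which proves (2).
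\end{proof}

\section{Reduction of Lagrangian fibrations}

Let $f:M\to B$ be a Lagrangian fibration with discriminant $D$. A 1-form $\xi$ on $B$ defines a vertical vector field $X_\xi$ by $\iota_{X_\xi}\omega=-f^*\xi$. Its time-one map is the {\em translation} $\tau_\xi$, which is symplectic if and only if $\xi$ is closed. Translations define an action of $T_s^*B$ on the fiber $M_s$. For $s\in B^*$ this action is transitive with kernel $\Gamma_s$, and a Lagrangian section identifies $M^*$ symplectically with $T^*B^*/\Gamma$ (\cite{GS}, Section 44).

The forms $\sum w_i\,du_i$ give an action of $E=\C^{n-1}$ on $M$. We identify $E$ with $T_b^*D$. All these actions lift to coverings of $M$ and commute with the deck transformations.

\begin{definition}
A {\em reduction} of $f$ is a connected Galois covering $N\to M$, with a finitely generated free abelian deck group $G$, such that $E$ acts freely and properly on $N$ and $S=N/E$ is proper over $B$. We write $\rho$ for the homomorphism $\pi_1(M)\to G$ and for its composite with $\Gamma\to\pi_1(M)$.
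\end{definition}

We need three elementary lemmas.

\begin{lemma}\label{l.top}
\begin{itemize}
\item[(1)] Every fiber over $D$ contains a zero of $f^*dt$.
\item[(2)] If $B_1\subset B$ is a polydisk centered on $D$, then $\pi_1(f^{-1}(B_1))\to\pi_1(M)$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
As in Lemma \ref{l.family}, $f^*dt$ vanishes at all critical points over almost every point of $D$. Properness gives (1).

The inclusion $f^{-1}(B_1^*)\subset M^*$ is a homotopy equivalence. The two groups in (2) are the quotients of $\pi_1(M^*)$ by the meridians of the components of the divisor over $D$. By flatness and properness each component of $f^{-1}(D)$ maps onto $D$, so the two quotients agree.
\end{proof}

\begin{lemma}\label{l.proper}
Let $G\subset E$ be a closed subgroup. Let $N$ be a manifold over $B$ with commuting fiberwise actions $(g,x)\mapsto g*x$ of $G$ and $(w,x)\mapsto w\cdot x$ of $E$, the first being cocompact over compact subsets of $B$. Let $\theta:N\to E$ be continuous with $\theta(g*x)=\theta(x)+g$. Suppose that for some $R>0$ and $0<\delta<1$,
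$$|\theta(w\cdot x)-\theta(x)-w|<\delta R\qquad(x\in N_b,\ |w|\leq R).$$
Then, after shrinking $B$,
\begin{equation}\label{e.quasi}
|\theta(w\cdot x)-\theta(x)-w|\leq\delta(|w|+R)\qquad(x\in N,\ w\in E).
\end{equation}
Moreover the action of $E$ is free and proper, and $N/E$ is proper over $B$.
\end{lemma}

\begin{proof}
The left side is $G$-invariant, so by cocompactness the hypothesis holds on all nearby fibers. Dividing $w$ into steps of length at most $R$ gives (\ref{e.quasi}). Hence the action is proper, and it is free because $E$ has no nontrivial compact subgroup. Replacing $x$ repeatedly by $(-\theta(x))\cdot x$, we see that every orbit meets $\{|\theta|\leq R/(1-\delta)\}$. This set is proper over $B$ by the assumptions on $G$ and $\theta$.
\end{proof}

\begin{lemma}\label{l.drift}
Let $\C$ act continuously on a compact metric space $F$, and let $\phi:\C\times F\to E$ be continuous with $\phi(c+c',x)=\phi(c,x)+\phi(c',c\cdot x)$. Suppose that $\phi(rc,x)/r\to0$ as $r\to+\infty$, for all $c$ and $x$. Then $\sup_x|\phi(c,x)|=o(|c|)$ as $c\to\infty$.
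\end{lemma}

\begin{proof}
This is the usual Krylov--Bogolyubov argument. Fix $c$. The Birkhoff averages of $\phi(c,\cdot)$ under $x\mapsto c\cdot x$ tend to zero pointwise. Hence its integral against every invariant probability measure is zero. If the convergence were not uniform, a weak limit of averages over long orbit segments would be an invariant measure with nonzero integral. Now apply this to $c=\pm1,\pm\ii$ and use the cocycle identity.
\end{proof}

Note that $\phi(rc,x)/r\to0$ whenever $rc\cdot x$ approaches a closed set on which $\phi$ vanishes identically.

\begin{proposition}\label{p.general}
A reduction exists over a neighborhood of almost every point of $D$.
\end{proposition}

\begin{proof}
Let $Y=f^{-1}(D)_{\rm red}$, with normalization $\nu:Y^\nu\to Y$. The action of $E$ lifts to $Y^\nu$. Stratify $Y$ and $Y^\nu$ by their iterated singular loci. By Sard's theorem we may assume that $b$ is a regular value of the map to $D$ on every stratum.

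Then $du_1,\ldots,du_{n-1}$ are independent along $M_b$, so all $E$-orbits over $b$ have dimension $n-1$. The strata are invariant, so those meeting the fiber have dimension at least $2n-2$. Since $Y^\nu$ is normal of dimension $2n-1$, the map $Y^\nu\to D$ is smooth along $Y^\nu_b$. Also ${\rm Sing}(Y)\cap M_b$ is empty or a manifold of dimension $n-1$, hence locally a single orbit.

The functions $u_i$ commute and their flows preserve $Y$, so the fibers of $Y^\nu\to D$ near $Y^\nu_b$ are isotropic. Thus locally $\nu^*\omega=\sum du_i\wedge\eta_i$. The restrictions of the $\eta_i$ to $Y^\nu_b$ are well defined and closed, and $\eta_i(X_{du_j})=\delta_{ij}$.

For $x\in M_b$, take the primitive of $(\eta_i)$ near the finite set $\nu^{-1}(x)$ which vanishes on this set. For small $w\in E$, its value on $\nu^{-1}(w\cdot x)$ is $w$. Since $\nu$ is injective off ${\rm Sing}(Y)$, the primitive descends to a continuous function near $x$ in $M_b$. These functions differ locally by constants. On the universal covering of $M_b$ they give an $E$-equivariant continuous map $\theta_0$ to $E$, whose periods form a class in $H^1(M_b,E)$.

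Write this class as $\sum e_j[\psi_j]$, where $e_j\in E$ and the maps $\psi_j:M_b\to\R/\Z$ represent a basis of $H^1(M_b,\Z)$. Choose $e_j'\in\Q(\ii)^{n-1}$ close to $e_j$, lift $\psi_j$ to $\tilde\psi_j$, and put
$$\theta=\theta_0+\sum(e_j'-e_j)\tilde\psi_j.$$
The periods of $\theta$ form a discrete subgroup $G\subset E$. By compactness of $M_b$ we can arrange that $|\theta(w\cdot x)-\theta(x)-w|<1/2$ for $|w|\leq1$. The induced map $M_b\to E/G$ extends continuously to a neighborhood, which we may take to be $M$. Lemma \ref{l.proper} shows that $N=M\times_{E/G}E$ is a reduction.
\end{proof}

\begin{proposition}\label{p.structure}
Let $N$ be a reduction, and let $V$ be the kernel of $\rho:\Gamma\to G$. Let $m$ be the multiplicity of the singular fiber, and let $B'\to B$ be the covering $t=t'^m$.
\begin{itemize}
\item[(1)] $S$ is a Kodaira family over $B'$, and $G/\rho(\Gamma)={\rm Gal}(B'/B)$.
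\item[(2)] $V$ is an elliptic lattice on $B$ of exponent $\alpha\leq1/m$, and its type is not $I_0$.
\item[(3)] There is a subgroup $L\subset\Gamma$ of rank $2n-2$, consisting of forms holomorphic on $B$, on which $\rho$ is injective and which restricts to a lattice in $T_b^*D$.
\item[(4)] If $\alpha=1$, then $\pi_1(M)=\Gamma/\Z\,da$, with $a$ as in Lemma \ref{l.normal}.
\end{itemize}
\end{proposition}

\begin{proof}
The fibers of the submersion $S\to U$ are Hamiltonian reductions of $N$, so they are symplectic surfaces. Over $B^*$ the map $S\to B$ is smooth and proper, and the components of its fibers are the curves $\C/\{\gamma_t:\gamma\in V\}$. As $E$ acts freely, $\gamma\mapsto\gamma_t$ is injective on $V$. So $V$ has rank two.

The Stein factorization of $S\to B$ is normal, connected and unramified over $B^*$. Hence it is a cyclic covering $B'$, with Galois group $G/\rho(\Gamma)$, and $S\to B'$ is a Kodaira family. Its fibers have a reduced component, so the degree of $B'\to B$ is $m$. This proves (1).

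If this family has exponent $\alpha'$, then $V$ satisfies Definition \ref{d.ell} on $B$ with $\alpha=\alpha'/m$. Type $I_0$ would force $m=1$ and make $f$ smooth. This proves (2).

Choose a section $\sigma:B'\to N$. The elements $g\in\rho(\Gamma)$ which preserve every component of $S_b$ form a subgroup of finite index. For such $g$, the points $\sigma(b)$ and $g\sigma(b)$ lie in the same open orbit of $T_b^*B'$. The orbit map $T^*B'\to N$ of $\sigma$ is locally biholomorphic. So $g\sigma=\tau_\xi\sigma$ for a holomorphic 1-form $\xi$ on $B'$. Then $\xi\in\Gamma$ and $\rho(\xi)=g$. The form $\xi+T\xi+\cdots+T^{m-1}\xi$ descends to a holomorphic form on $B$, and its image in $G$ is $mg$. Letting $g$ run through a basis gives $L$.

At a zero of $f^*dt$ in $N_b$, an element $\xi\in L$ acts both as $\xi|_{T_bD}\in E$ and as the deck transformation $\rho(\xi)$. Since deck transformations act freely and discontinuously, $L\to E$ is injective with discrete image. This proves (3).

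If $\alpha=1$, then $m=1$ and $\Gamma/V=G$. Also $\pi_1(N)=\pi_1(S)$ is the quotient of $V$ by the vanishing cycle $da$. This proves (4).
\end{proof}

The next proposition removes the generality assumption on $b$.

\begin{proposition}\label{p.all}
Let $L\subset\Gamma$ be a subgroup of rank $2n-2$ consisting of forms holomorphic on $B$. Let $N\to M$ be a connected Galois covering with group $G\cong\Z^{2n-2}$ such that $\rho|_L$ is injective. Then $N$ is a reduction near $b$, for every choice of the coordinates $(u,t)$.
\end{proposition}

\begin{proof}
Identify $G_\R$ with $L_\R$. Represent $\rho$ by a smooth closed $L_\R$-valued 1-form on $M$, and average it over the action of the compact torus $L_\R/L$. Its value on the real vector field of $\xi\in L$ is then constant, and integration over an orbit shows that the constant is $\xi$. So a primitive $\theta:N\to L_\R$ is equivariant for both $G$ and $L_\R$. In particular $L_\R$ acts freely on $N$.

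Let $Z\subset M_b$ be the set of critical points of $f$ in $M_b$. For $x\in Z$, let $K_x\subset T_b^*B$ be the kernel of $\xi\mapsto X_\xi(x)$. It is a nonzero complex subspace which meets $L_\R$ trivially. Hence it is a line, and
\begin{equation}\label{e.split}
T_b^*B=L_\R\oplus K_x.
\end{equation}

We claim that $K_x=\C\,dt$ for all $x\in Z$. The map $x\mapsto K_x$ is holomorphic, so its image in $\BP(T_b^*B)$ is a projective variety. By (\ref{e.split}) the tautological line bundle on this image is trivial as a real bundle. So the image contains no curve, and $K_x$ is locally constant on $Z$.

The set $M_b\setminus Z$ is a finite union of open orbits $O=T_b^*B/\Gamma_O$, where $\Gamma_O\supset L$ is discrete. None is compact, since $M_b$ is connected and $Z\neq\emptyset$. There are two cases.

(i) $\Gamma_O$ has rank $2n-2$. Then $O$ is the product of a compact torus and $\R^2$, so it has one end. Hence $\partial O\subset Z$ is connected, and $K_x$ is constant on it.

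(ii) $\Gamma_O$ has rank $2n-1$. Then the compact torus $(\Gamma_O)_\R/\Gamma_O$ acts on $\overline O$. The stabilizer of $x\in\partial O$ is closed, and by (\ref{e.split}) its Lie algebra $K_x\cap(\Gamma_O)_\R$ is a real line. So this line is spanned by some $v\in\Gamma_O$. Over the connected set $\overline O$, each element of $\Gamma_O$ acts on $N$ as a deck transformation, and $v$ acts trivially because it fixes the points over $x$. The kernel of $\Gamma_O\to G$ has rank one, because $L$ injects into $G$. Hence $K_x=\C v$ is again constant on $\partial O$.

Since $M_b$ is connected, $K_x$ is constant on $Z$. Lemma \ref{l.top} (1) now proves the claim. We use (\ref{e.split}) to identify $L_\R$ with $E$.

The cocycle $\phi(c,x)=\theta(\tau_{c\,dt}x)-\theta(x)$ descends to $\C\times M_b$ and vanishes on $Z$. Let $x\in O$ and $c\neq0$. If $c\,dt\notin(\Gamma_O)_\R$, then $\tau_{rc\,dt}x$ leaves every compact subset of $O$ as $r\to+\infty$, so it approaches $Z$. Otherwise we are in case (ii) with $c\,dt\in\R v$, and the orbit is periodic in $N$. Thus Lemma \ref{l.drift} applies.

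At $b$, an element $w\in E$ differs from the corresponding element of $L_\R$ by $c\,dt$, with $c$ depending $\R$-linearly on $w$. Therefore $\theta(w\cdot x)-\theta(x)-w=o(|w|)$ uniformly on $N_b$. Lemma \ref{l.proper} finishes the proof.
\end{proof}

\begin{theorem}\label{t.adm}
At every smooth point $b$ of the discriminant, $f$ has a reduction and $\Gamma$ is admissible.
\end{theorem}

\begin{proof}
By Proposition \ref{p.general} there is a reduction over some polydisk $B_1\subset B$ centered on $D$. By Lemma \ref{l.top} (2) this covering extends over $B$. The forms in the group $L$ of Proposition \ref{p.structure} are $T$-invariant periods, so they are single-valued on $B^*$. Their negative Laurent coefficients vanish on $D\cap B_1$, hence on $D$. Proposition \ref{p.all} now gives a reduction at $b$.

Apply Proposition \ref{p.structure} at $b$. We have $\Gamma_\Q=L_\Q\oplus V_\Q$ and $\Gamma\cap V_\Q=V$, and Lemma \ref{l.normal} puts $V$ in the form (\ref{e.V}).

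If $\alpha<1$, let $\Lambda$ be the projection of $\Gamma$ to $L_\Q$. For $\lambda+v\in\Gamma$ put $\chi(\lambda)=v\bmod V$. This class is $T$-invariant because $Tv-v\in\Gamma\cap V_\Q$.

If $\alpha=1$, then $\Gamma^T=\Gamma\cap(L_\Q\oplus\Q\,da)$ consists of holomorphic forms. Let $\Lambda$ be a complement of $\Z\,da$ in $\Gamma^T$. Choose $q$ generating $\Gamma/\Gamma^T$, with sign such that $Tq-q=r\,da$ for a positive integer $r$. Then $q=d(g+\frac r{2\pi\ii}z_n\log z_n)$ with $g$ holomorphic. Replacing $(\ell,g_n)$ by $(r,g)$, we obtain $\Gamma=\Lambda\oplus V$.

In both cases $\Lambda$ restricts to a lattice in $T_b^*D$. Order a basis of $\Lambda$ so that its first $n-1$ members are $\C$-independent there. Primitives $z_1,\ldots,z_{n-1},g_1,\ldots,g_{n-1}$ of this basis satisfy (A2).
\end{proof}

\section{Construction of Lagrangian fibrations with given periods}

A {\em Kodaira bundle} is a symplectic manifold $N$ over $B$, with Lagrangian smooth fibers, such that the flows of the $u_i$ make $N$ a principal $E$-bundle over a Kodaira family $S$. Translations are defined on $N$, because they commute with $E$ and $S$ is proper over $B$. The kernel of the action of $T^*B^*$ is an elliptic lattice, the {\em lattice} of $N$. Since $N\to B$ is a submersion somewhere on $N_b$, there is a Lagrangian section. A reduction is a Kodaira bundle over $B'$.

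\medskip
{\it (I) The Kodaira bundle of an elliptic lattice.}

\begin{proposition}\label{p.exist}
Every elliptic lattice $V$ is the lattice of a Kodaira bundle $N_V$ with $N_V^*=T^*B^*/V$, in which the zero section extends over $B$.
\end{proposition}

\begin{proof}
Write a point of $T^*B$ as $\sum w_i\,du_i+z\,dt$. Let $\mathsf g_2,\mathsf g_3,\wp,\zeta$ be the Weierstrass invariants and functions of the lattice $\{\gamma_t\}$. For each $u$ we have
$$|\mathsf g_2|^{1/4}+|\mathsf g_3|^{1/6}\asymp|t|^{1-\alpha}.$$
So $\mathsf g_2,\mathsf g_3$ are holomorphic on $B$, and $\wp,\zeta$ are meromorphic on $B\times\C$.

Let $W\subset B\times\BP^2$ be given by $y^2=4x^3-\mathsf g_2x-\mathsf g_3$. Since $\alpha>0$, each $W_u$ is a minimal Weierstrass model. It has at most one singular point, a rational double point whose type is determined by $T|_V$. In the semiuniversal deformation of a rational double point, only the central fiber has a singularity of the same type. Hence $W\to U$ is locally trivial. Let $S\to W$ be the resulting simultaneous minimal resolution. Then $S$ is a Kodaira family.

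Put $\eta_\gamma=\zeta(z+\gamma_t)-\zeta(z)$. By Legendre's relation, the determinant of the pair $(\gamma_t,\eta_\gamma)$ on a basis of $V$ is $\pm2\pi\ii$. So there are unique single-valued functions $A_i,A_i'$ on $B^*$ with
$$\gamma_i=A_i\gamma_t+A_i'\eta_\gamma\qquad(\gamma\in V).$$
On sectors, $\gamma_i$ is bounded and $\gamma_t=o(1/|t|)$, by Lemma \ref{l.normal}. For the first basis vector, $\gamma_t\eta_\gamma$ is a constant times the weight two Eisenstein series of the period ratio, so $\eta_\gamma$ is bounded. Legendre's relation then gives $\eta_\gamma=O(|\log|t||)$ for all $\gamma$. Thus $A_i$ and $A_i'$ are $o(1/|t|)$, and hence holomorphic on $B$.

The functions
\begin{equation}\label{e.glue}
w_i'=w_i-A_iz-A_i'\zeta(z)
\end{equation}
are $V$-invariant. Cover $W$ by a neighborhood $W_0\cong B\times\{|z|<r\}$ of its section at infinity and by the complement $W_1$ of this section. Glue $W_0\times E$, with coordinates $w$, to $W_1\times E$, with coordinates $w'$, by (\ref{e.glue}). This gives a principal $E$-bundle $\overline N\to W$ with $\overline N^*=T^*B^*/V$.

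The map $z\mapsto(\wp,\wp')$ is a local biholomorphism from $B\times\C$ onto the locus where $W\to B$ is smooth. So the canonical form of $T^*B$ defines a symplectic form on $\overline N$ over this locus. Its complement has codimension at least two, so the form extends to a symplectic form on the regular part of $\overline N$. Near a singular point, $\overline N$ is the product of a rational double point and a manifold. Hence the pull-back of the form to $N_V=\overline N\times_WS$ is holomorphic. It is nondegenerate because the resolution is crepant.
\end{proof}

{\it (II) Uniqueness and automorphisms.}

\begin{lemma}\label{l.extend}
Let $N_1,N_2$ be Kodaira bundles. A symplectic isomorphism $N_1^*\to N_2^*$ over $B^*$ which induces a bimeromorphic map $S_1\dashrightarrow S_2$ extends to an isomorphism $N_1\to N_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.family} we may identify $S_1$ with $S_2$. Trivialize both bundles over a small polydisk $O=U_0\times O'$, where $U_0\subset U$ and $O'\subset\C^2$. We may assume that $U_0\times\{o\}\subset O^*$ for some $o\in O'$. The symplectic forms are $\sum du_i\wedge dw_i+\sigma_j$, with $\sigma_1,\sigma_2$ holomorphic on $O$.

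The isomorphism is $w\mapsto w+c$ for a holomorphic map $c:O^*\to E$, and $\sum du_i\wedge dc_i=\sigma_1-\sigma_2$. So the derivatives of $c$ along $O'$ extend holomorphically to $O$. Integrating them from $o$ extends $c$.
\end{proof}

\begin{proposition}\label{p.unique}
\begin{itemize}
\item[(1)] Let $N$ be a Kodaira bundle with lattice $V$ and with a Lagrangian section. There is a unique symplectic isomorphism $N\cong N_V$ over $B$ taking this section to the zero section.
\item[(2)] The germs of symplectic automorphisms of $N_V$ over $B$ are exactly the translations $\tau_{\xi+v}$, where $\xi$ is a closed holomorphic 1-form on $B$ and $v\in V_\Q$ satisfies $Tv-v\in V$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The section identifies $N^*$ with $T^*B^*/V$. By coherence of direct images, $S$ has a meromorphic function whose polar divisor is twice the section. Over $B^*$ it equals $c_0+c_1\wp$. Its Laurent expansion along the section shows that $c_0,c_1\in\sO(B)$. Hence $\wp$ and $\wp'=X_{dt}\wp$ are meromorphic on $S$. So $S$ is bimeromorphic to $W$, and Lemma \ref{l.extend} applies.

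(2) If $Tv-v\in V$, then $v_t$ defines a torsion section of $W^*$. Its coordinates are single-valued and algebraic over $\C(\mathsf g_2,\mathsf g_3)$, hence meromorphic on $B$. So $\tau_v$ extends by Lemma \ref{l.extend}.

Conversely, a symplectic automorphism over $B$ commutes with the flows, so it is a translation over $B^*$. Some power of it, say the $r$-th, preserves every component of $S_b$. As in the proof of Proposition \ref{p.structure} (3), this power is $\tau_{r\xi}$ for a holomorphic form $\xi$, which must be closed. The automorphism differs from $\tau_\xi$ by a torsion translation.
\end{proof}

{\it (III) The group quotient.}
\medskip

Let $V$ be an elliptic lattice on $B$ whose type is not $I_0$, and let $m\alpha\leq1$. On the covering $B'$ given by $t=t'^m$, the group $V$ is an elliptic lattice of exponent $m\alpha$, with monodromy $T^m$. Let $N\to S\to B'$ be its Kodaira bundle.

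\begin{lemma}\label{l.estimate}
For every smooth $E$-equivariant map $\theta:N\to E$, we have
$$\theta(\tau_\xi x)-\theta(x)-\xi|_{T_bD}=o(|\xi|)\qquad(\xi\in T_b^*B,\ \xi\to\infty),$$
uniformly for $x\in N_b$.
\end{lemma}

\begin{proof}
By equivariance it suffices to take $\xi=c\,dt$. If $m>1$, this covector pulls back to zero on $B'$. If $m=1$, the left side is a cocycle on $\C\times S_b$, and it vanishes on the critical set by Lemma \ref{l.family} (1). By Proposition \ref{p.kodaira}, every real half-orbit approaches this set, except for type $I_\ell$ in the direction $\R\,da(b)$. In that direction the flow is periodic on $N$, because $da$ is a holomorphic element of $V$. Now apply Lemma \ref{l.drift}.
\end{proof}

\begin{theorem}\label{t.construct}
Let $\Gamma$ be admissible and let $\epsilon\in\Lambda_\Q$ satisfy (\ref{e.eps}). Then $G=\Lambda+\Z\epsilon$ acts on $N$ so that $M_\epsilon=N/G\to B$ is a Lagrangian fibration with discriminant $D$, period lattice $\Gamma$ and multiplicity $m$.
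\end{theorem}

\begin{proof}
By Proposition \ref{p.unique} (2), $\Lambda\cong\Gamma/V$ acts on $N$ by the translations $\tau_\gamma$, $\gamma\in\Gamma$. By Proposition \ref{p.unique} (1), the map $t'\mapsto e^{2\pi\ii/m}t'$ lifts to a symplectic automorphism $\kappa$ of order $m$ which preserves the zero section. It satisfies $\kappa^{-1}\tau_\xi\kappa=\tau_{T\xi}$.

Put $\Sigma=1+T+\cdots+T^{m-1}$. By (\ref{e.eps}) there is $v_0\in V_\Q$ with $m\epsilon+\Sigma v_0\in\Gamma$. Then $(T^m-1)v_0=(T-1)\Sigma v_0\in V$, so
$$\kappa_0=\kappa\,\tau_{\epsilon+v_0}$$
is a symplectic automorphism of $N$. It commutes with $\Lambda$, and $\kappa_0^m=\tau_{m\epsilon+\Sigma v_0}$. Letting $\epsilon$ act as $\kappa_0$ therefore defines an action of $G$.

By (A2), restriction to $T_bD$ identifies $\Lambda_\R$ with $E$. The principal bundle $N\to S$ is smoothly trivial, so a map $\theta$ as in Lemma \ref{l.estimate} exists. Apply Lemma \ref{l.proper}, taking the principal action as the first action and the translations by $\Lambda_\R$ as the second. It shows that $\Lambda_\R$ acts freely and properly, with quotient proper over $B'$.

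The subgroup $\ker\chi$ has finite index in $G$ and acts through $\Lambda_\R$. Hence $G$ acts properly discontinuously, with quotient proper over $B$. It acts freely because it is torsion-free. The fibers of $M_\epsilon\to B$ have dimension $n$, and over $B^*$ they are the tori $T_s^*B/\Gamma_s$. Over $D$ they have multiplicity $m$. If $m=1$, they are singular because the fibers of $S$ are.
\end{proof}

\begin{proposition}\label{p.classify}
A germ with discriminant $D$ and admissible period lattice $\Gamma$ is isomorphic to $M_\epsilon$ for exactly one class $\epsilon\bmod\Lambda$ satisfying (\ref{e.eps}).
\end{proposition}

\begin{proof}
Suppose first that $\alpha=1$. By Theorem \ref{t.adm} and Proposition \ref{p.structure} (4), $\Gamma/V$ is a quotient of $\pi_1(M)$. The corresponding covering is a reduction by Proposition \ref{p.all}. It is isomorphic to $N_V$ by Proposition \ref{p.unique}, so $M\cong N_V/\Lambda=M_0$.

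Now let $\alpha<1$, so that $T-1$ is invertible on $V_\Q$. Take a reduction. The kernel of $\rho|_\Gamma$ is saturated of rank two and contains $(T-1)\Gamma$, so it equals $V$. Thus the reduction is the Kodaira bundle $N$ of $V$ over $B'$, with $m\alpha\leq1$, and $\Lambda\subset G\subset\Lambda_\Q$. Let $\epsilon\in G$ act on $B'$ as $\kappa$ does. Then $G=\Lambda+\Z\epsilon$, and $\epsilon$ has order $m$ modulo $\Lambda$.

By Proposition \ref{p.unique}, $\epsilon$ acts as $\kappa\tau_{\xi+v}$, with $\xi$ closed and holomorphic on $B'$ and $v\in V_\Q$. The $m$-th power $\tau_{\Sigma\xi+\Sigma v}$ is the action of $m\epsilon\in\Lambda$. So $\Sigma\xi-m\epsilon$ is a $T$-invariant element of $V_\Q$, hence zero. It follows that $\Sigma v\bmod V=\chi(m\epsilon)$, which proves (\ref{e.eps}).

Since $\Sigma(\xi-\epsilon)=0$, we can write $\xi-\epsilon=(T-1)\xi'$ with $\xi'$ closed and holomorphic on $B'$. Write also $v-v_0=(T-1)v'$ with $v'\in V_\Q$. Then $(T^m-1)v'=\Sigma(v-v_0)\in V$. So $\tau_{\xi'+v'}$ is a symplectic automorphism of $N$. It commutes with $\Lambda$ and conjugates $\kappa_0$ to $\kappa\tau_{\xi+v}$. Hence $M\cong M_\epsilon$.

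It remains to see that $\epsilon\bmod\Lambda$ is an invariant. The map $\Lambda_\Q=\Gamma_\Q/(T-1)\Gamma_\Q\to H_1(M,\Q)$ is injective, as $\rho$ shows. It is surjective because a meridian of $f^{-1}(D)$ winds a positive number of times around $D$. Under this isomorphism, $\epsilon\bmod\Lambda$ is the class of any loop in $M^*$ which winds once positively around $D$.
\end{proof}

Theorem \ref{t.1} follows from Theorem \ref{t.adm}, Theorem \ref{t.construct} and Proposition \ref{p.classify}, since $\epsilon=0$ always satisfies (\ref{e.eps}).

\section{Polarized Lagrangian fibrations}

We now prove Theorem \ref{t.2}. The implication (a)$\Rightarrow$(b) is clear. Let $p_1,\ldots,p_n,q_1,\ldots,q_n$ be a symplectic basis of $\Gamma_k$ for an alternating form $Q$. Riemann's relations say that $Q$ is a K\"ahler class on $M_s$ exactly when
\begin{equation}\label{e.riemann}
\sum p_i\wedge q_i=0\quad\text{and}\quad H=\sum\im(\bar p_i\,q_i)>0\qquad\text{on }T_sB.
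\end{equation}
Away from $D$, the passage from the first relation to a potential is classical \cite{DM}.

If $\alpha=1$ or $1/2$, put $(p_n,q_n)=(da,da')$. Otherwise put $(p_n,q_n)=(da+da',\varrho\,da+\bar\varrho\,da')$, where $\varrho=\ii$ or $e^{2\pi\ii/3}$ is chosen so that this is a basis of $V$. Then
$$p_n\wedge q_n=c_\alpha\,dz_n\wedge dg_n.$$
The formulas for $a$ and $a'$ also give the behavior at $b$ of the matrix of the Hermitian form $\im(\bar p_nq_n)$:
\begin{itemize}
\item[($*$)] the $(n,n)$ entry tends to $+\infty$, the entries $(i,n)$ with $i<n$ stay bounded, and the entries $(i,j)$ with $i,j<n$ tend to $0$.
\end{itemize}

\begin{proposition}\label{p.potential}
Conditions {\rm (b)} and {\rm (c)} are equivalent.
\end{proposition}

\begin{proof}
Assume (b). The orthogonal complement of $(T-1)\Gamma_k$ is $\Gamma_k^T$. It follows that $Q|_V\neq0$ and that $V^\perp\subset\Gamma_k^T$. So $V^\perp$ consists of holomorphic forms, and a basis of it restricts to an $\R$-basis of $T_b^*D$. Scale $Q$ by a positive number so that $Q(p_n,q_n)=\pm1$. By ($*$) and (\ref{e.riemann}), the sign is positive.

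Choose a symplectic basis $p_i=dz_i$, $q_i=dg_i$ $(i<n)$ of $V^\perp$. The first relation of (\ref{e.riemann}) gives a holomorphic function $\Psi$ with
$$d\Psi=\sum_{i<n}g_i\,dz_i+c_\alpha g_n\,dz_n.$$
On $T_bD$ we have $\sum_{i<n}p_i\wedge q_i=0$, and ($*$) gives $\sum_{i<n}\im(\bar p_iq_i)\geq0$. This Hermitian form is nondegenerate, because the $p_i,q_i$ are an $\R$-basis of $T_b^*D$. So it is positive definite. Hence $z_1,\ldots,z_n$ are coordinates, and (c) holds.

Conversely, assume (c). Let $Q$ have the symplectic basis consisting of $p_i=dz_i$, $q_i=d(\partial\Psi/\partial z_i)$ for $i<n$, and $p_n,q_n$. Then $Q$ is $T$-invariant and satisfies the first relation. The second holds near $b$ by ($*$).
\end{proof}

\begin{proposition}
Condition {\rm (b)} implies {\rm (a)}.
\end{proposition}

\begin{proof}
Use the basis and the coordinates of the preceding proof, with $u=(z_1,\ldots,z_{n-1})$. Write $M=N/G$ as in Section 4. By Proposition \ref{p.all}, $N$ is a reduction for these coordinates also. The Kodaira family $\pi:S\to B'$ is projective. Choose a K\"ahler form $\beta$ on $S$ with rational class and fibers of area one. We will correct its pull-back to $N$ by an integral analogous to a theta series.

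On a smooth fiber $N_s$, use affine coordinates $w_1,\ldots,w_n$ relative to $p_1,\ldots,p_n$. Write $q_i=\sum\Omega_{ij}p_j$ and $J=\im\Omega$. On the curve $S_s$ there is a real function $\psi$ with
$$\beta=\ii\,\partial\bar\partial\big((\im w_n)^2/J_{nn}+\psi\big).$$
The functions $\theta_i^0=w_i-\Omega_{ni}\im w_n/J_{nn}$, $i<n$, define an $E$-equivariant map $N_s\to E$. Put $Y_i=X_{dg_i}$. From $\Omega_{in}=\Omega_{ni}$ we get
\begin{equation}\label{e.dbar}
\bar\partial(\theta_i^0-\ii\,Y_i\psi)=-\iota_{Y_i}\beta\quad\text{on }N_s.
\end{equation}

For a smooth $E$-equivariant $\theta:N\to E$, the form $\bar\partial\theta_i+\iota_{Y_i}\beta$ comes from $S$ and is $\bar\partial$-closed. Its class in $H^1(S,\sO)$ is a section of the line bundle $R^1\pi_*\sO_S$. By (\ref{e.dbar}) this section vanishes off $D$, hence everywhere. So we can choose $\theta$ with $\bar\partial\theta_i=-\iota_{Y_i}\beta$ on $N$. On each smooth fiber we then have $\theta_i=\theta_i^0-\ii\,Y_i\psi$, for a suitable origin of $w$.

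For $y\in\R^{n-1}$, let $\tau_y$ be the translation by $\sum y_i\,dg_i$, and put
$$h_y(x)=-2\int_0^1y\cdot\im\theta(\tau_{ry}x)\,dr.$$
Cartan's formula gives $\tau_y^*\beta=\beta+\ii\,\partial\bar\partial h_y$. On a smooth fiber,
\begin{equation}\label{e.h}
h_y=-2y\cdot\im\theta^0-y\cdot Cy+\psi\circ\tau_y-\psi,\qquad C_{ij}=J_{ij}-J_{in}J_{jn}/J_{nn}.
\end{equation}
Hence $h_{y+y'}=h_y+h_{y'}\circ\tau_y$ on the smooth fibers, and by continuity on $N$.

Combine Lemma \ref{l.estimate} with (\ref{e.quasi}) for a small $\delta$, and use the positivity in (c). After shrinking $B$, we get $h_y\leq-c|y|^2+O(1)$ with $c>0$, locally uniformly on $N$. The derivatives of $h_y$ grow at most exponentially in $|y|$, because $S$ is proper over $B'$. Therefore
$$\varphi=\log\int_{\R^{n-1}}e^{h_y}\,dy$$
is smooth, and $\varphi\circ\tau_y=\varphi-h_y$. The form $\tilde\beta=\beta+\ii\,\partial\bar\partial\varphi$ is invariant under the $\tau_y$ and under $\R^{n-1}\subset E$, hence under the real span of $V^\perp$.

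With respect to the probability measure $e^{h_y-\varphi}dy$, the form $\tilde\beta$ is the mean of $\tau_y^*\beta$ plus the variance of $\partial h_y$. Both terms are semipositive. The first is positive on vectors not tangent to the $E$-orbits. The second is positive on nonzero vectors tangent to them, since $X_{du_j}h_y=\ii\,y_j$. So $\tilde\beta$ is a K\"ahler form.

If $\alpha<1$, the real span of $V^\perp$ is $\Lambda_\R$. If $\alpha=1$, we average $\tilde\beta$ over the circle $\R\,da/\Z\,da$ to make it $\Lambda_\R$-invariant. In both cases it descends to the finite covering $M_1=N/\ker\chi$ of $M$. Its trace is a K\"ahler form on $M$.

Finally let $k=\Q$. The group $\pi_1(M_1)$ is a quotient of the fundamental group of a smooth fiber of $M_1\to B'$. By Hopf's exact sequence, $H_2(M_1,\Q)$ is spanned by spheres and by classes from this fiber. Spheres lift to $N$, where $\tilde\beta$ is cohomologous to $\beta$, so their periods are rational. On a smooth fiber, (\ref{e.h}) and the Gaussian integral show that $\tilde\beta$ has the potential $\im w\cdot J^{-1}\im w$ up to a bounded function. So its class there is $Q$. Thus our K\"ahler class is rational. A multiple of it is the class of a positive line bundle on $M$, which is $f$-ample by \cite{Gr}.
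\end{proof}

\section{Periods and the singular fibers}

The models of Section 4 give the following description of the fibers over the smooth locus of $D$.

\begin{corollary}\label{c.fiber}
The fiber over a smooth point of $D$, divided by its multiplicity $m$, has an unramified covering which is a principal $\C^{n-1}$-bundle over a Kodaira curve $F$. If $m=1$, then $F$ has the type of $\Gamma$. The cases with $m>1$ are as follows.
$$\begin{array}{c|ccccc}
\text{type of }\Gamma&m=2&m=3&m=4&m=5&m=6\\ \hline
I_\ell^*&I_{2\ell}&&&&\\
IV^*&IV&I_0&&&\\
III^*&I_0^*&III&I_0&&\\
II^*&IV^*&I_0^*&IV&II&I_0
\end{array}$$
The multiplicity, the type of $F$ and the number of components of the fiber are locally constant on the smooth locus of $D$.
\end{corollary}

\begin{proof}
In the model $M_\epsilon$, the curve $F=S_b$ has exponent $m\alpha$ and monodromy $T^m|_V$. This gives the table. The components of the fiber are the $G$-orbits of components of $F$, and $S$ resolves a locally trivial family of singularities. This gives the last assertion.
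\end{proof}

For general fibers of Fujiki class, the table agrees with \cite{HO2}, Theorem 1.1. The singular fiber is reduced with normal crossings exactly when $\alpha=1$. In this case our results take the following form.

\begin{corollary}\label{c.stable}
At any smooth point of $D$, a stable Lagrangian fibration has an integral frame with period matrix
$$\theta_i^j=\frac{\partial g_i}{\partial z_j}+\delta_{in}\delta_{jn}\frac{\ell}{2\pi\ii}\log z_n,$$
where $\ell$ is the number of components of the singular fiber. All $g_1,\ldots,g_n$ satisfying {\rm (A2)} occur, and the periods determine the germ. Given a polarization of any type, one can arrange that $g_i=\partial\Psi/\partial z_i$ for all $i$ by using a rational frame. If the polarization is principal, this frame can be taken integral.
\end{corollary}

\begin{proof}
Apply Theorems \ref{t.1} and \ref{t.2}, and add $\ell z_n/(2\pi\ii)$ to $g_n$. The group $\Lambda$ acts through the connected group $\Lambda_\R$, so it preserves each of the $\ell$ components of $N_b$. If $Q$ is unimodular, then $Q(da,\cdot)$ is primitive and vanishes on $\Gamma^T$, so $Q(da,da')=1$. Hence $\Gamma=V\oplus(\Gamma\cap V^\perp)$, and the basis in Proposition \ref{p.potential} can be chosen in $\Gamma$.
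\end{proof}

We finish with two examples in dimension four.

\begin{example}
Take $n=2$, type $I_1$, $g_1=\ii\,z_1+z_2^2$ and $g_2=0$. If (b) held, $V^\perp$ would be spanned by $dz_1+c\,dz_2$ and $dg_1+c'dz_2$ for real constants $c,c'$. Since $da\wedge da'=0$, relation (\ref{e.riemann}) would force their wedge product $(2z_2+c'-\ii\,c)\,dz_1\wedge dz_2$ to vanish, which it does not. So this is a stable Lagrangian fibration in which no neighborhood of the singular fiber is K\"ahler.
\end{example}

\begin{example}
Take $n=2$. A lattice of type $II^*$ belongs to exactly $72$ germs, of which $1,3,8,12,24,24$ have multiplicity $1,2,3,4,5,6$ respectively. For type $I_0^*$, the germs correspond to the kernel of $\chi:\Lambda/2\Lambda\to\frac12V/V$. So there are four germs if $\chi=0$, three of them with a double fiber. If $\chi$ is surjective, there is only one germ, and it has no multiple fiber.
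\end{example}

\end{document}
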